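\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\wt}{\widetilde}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{\bf Uniform Estimates for Caloric Measures\\ in Parabolic Homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the caloric measure of a scalar parabolic operator with bounded measurable coefficients, periodic in space and time, with that of the homogenized operator. Above the scale $\e$ of the period, each measure is bounded by a fixed power of the other. The constants do not depend on $\e$ or on the shape of the domain, whose complement is only required to be thick at scales below $\e$. The proof rests on an $O(\e)$ resolvent estimate in $L^\infty$ that is uniform over all absorbing potentials. In time-varying Lipschitz domains the two measures are comparable above the scale $\e$, and uniform nontangential estimates follow.
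\end{abstract}

\section{Introduction and statement of main results}

This paper studies the boundary behavior of solutions of periodic parabolic equations in rough domains. We show that above the scale of the period it is governed by the homogenized equation, with no smoothness, rectifiability or connectivity condition on the boundary.

Let $d\ge2$ and consider the scalar equations
\begin{equation}\label{eq}
(\partial_t+\cL_\e)u=0,\qquad \cL_\e=-\dv\big(A(x/\e,t/\e^2)\nabla\big),\qquad \e>0.
\end{equation}
The matrix $A$ is real and measurable, and need not be symmetric. We assume that for some $\mu\in(0,1]$,
\begin{equation}\label{ell}
A(y,s)\eta\cdot\eta\ge\mu|\eta|^2,\qquad |A(y,s)\eta|\le\mu^{-1}|\eta|\qquad\text{for }\eta\in\R^d,
\end{equation}
and that
\begin{equation}\label{per}
A\text{ is periodic with respect to }\mathbb Z^{d+1}.
\end{equation}
These assumptions are in force in all five theorems below. The homogenized operator is $\partial_t+\cL_0$, where $\cL_0=-\dv(\widehat A\nabla)$. For an open set $\Omega\subset\R^{d+1}$, a point $z\in\Omega$ and $\e\ge0$, let $\omega^z_\e$ be the caloric measure of $\partial_t+\cL_\e$. Thus $\int f\,d\omega_\e^z$ is the value at $z$ of the solution with boundary data $f$.

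For $z=(x,t)$ put $\|z\|=\max(|x|,|t|^{1/2})$. Distances refer to this metric, and
$$
\cB_r(z)=\{z':\|z'-z\|<r\},\quad E^r=\{z:\dist(z,E)\le r\},\quad \delta(z)=\dist(z,\Omega^c).
$$
We call $\Omega$ \emph{thick below the scale $r_0$}, with constant $c_0\in(0,1)$, if for every $(y,s)\in\Omega^c$ and $0<r\le r_0$ there is a probability measure $\nu$ such that
\begin{equation}\label{thick}
\begin{aligned}
&\operatorname{supp}\nu\subset\Omega^c\cap\big(\overline{B(y,r)}\times[s-r^2,s-c_0r^2]\big),\\
&\nu(\cB_\rho(z))\le c_0^{-1}(\rho/r)^{d+c_0}\quad\text{for all }z\text{ and }\rho>0 .
\end{aligned}
\end{equation}
This is a time-backward density condition of the kind used for boundary H\"older estimates. It holds with $r_0=\e$ for $\Omega=D\times\R$ and $\Omega=D\times(0,\infty)$ whenever $D^c$ is an \emph{arbitrary} union of closed lattice cubes of side $\e$. It also holds if $\partial D$ is Ahlfors regular of dimension $d-1$, or if $D$ is a simply connected planar domain, provided $\e\le\operatorname{diam}\partial D$.

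The following is our main result.

\begin{theorem}\label{main1}
Let $\Omega\subset\R^{d+1}$ be open and thick below the scale $\e$. Then for every $z\in\Omega$ and every Borel set $E\subset\partial\Omega$,
\begin{equation}\label{Ainf}
\omega_\e^z(E)\le C\,\big[\omega_0^z(E^\e)\big]^\theta
\qquad\text{and}\qquad
\omega_0^z(E)\le C\,\big[\omega_\e^z(E^\e)\big]^\theta ,
\end{equation}
where $C$ and $\theta>0$ depend only on $d$, $\mu$ and $c_0$.
\end{theorem}

In other words, the two measures satisfy an $A_\infty$ relation at resolution $\e$, with universal constants. One cannot take $\theta=1$ (Remark \ref{sharp}). Nor can $E^\e$ be replaced by $E$, since the measures may be mutually singular \cite{CFK}. If $A$ does not depend on time and $\Omega=D\times\R$, the theorem compares elliptic measure with harmonic measure. To our knowledge it is new in that case as well; see Remark \ref{harm} for some consequences.

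The next two theorems involve no geometric assumption at all.

\begin{theorem}\label{main2}
Let $V\ge0$ and $g$ be bounded Borel functions on $\R^{d+1}$. For $\e\ge0$ let $h_\e=(\partial_t+\cL_\e+V)^{-1}(Vg)$, where the inverse is given by the Feynman--Kac formula \eqref{FK}. Then
\begin{equation}\label{res}
\|h_\e-h_0\|_{\infty}\le C\,\e\,\|V\|_\infty^{1/2}\,\|g\|_\infty ,
\end{equation}
where $C$ depends only on $d$ and $\mu$.
\end{theorem}

For constant $V$ this is the usual first-order resolvent estimate. Here $V$ may vanish on sets of any size and shape, and the time horizon is unlimited.

Let $\PP^\e_z$ be the law of the space-time diffusion associated with $\partial_t+\cL_\e$ and started at $z$. Let $\tau_F$ be the hitting time of a closed set $F$.

\begin{theorem}\label{main3}
For any closed sets $E,K\subset\R^{d+1}$, any $z$, and any $r\ge2\e$,
\begin{equation}\label{prok}
\PP^\e_z\big(\tau_E<\tau_{K^r}\big)\le \PP^0_z\big(\tau_{E^r}<\tau_K\big)+C\,\frac{\e}{r}\log\frac r\e ,
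\end{equation}
where $C$ depends only on $d$ and $\mu$. The same holds with $\PP^\e$ and $\PP^0$ interchanged.
\end{theorem}

More can be said for the time-varying Lipschitz domains
\begin{equation}\label{graph}
\Omega=\{(x',x_d,t):x_d>\psi(x',t)\},\qquad
|\psi(x',t)-\psi(y',s)|\le L\,\|(x'-y',t-s)\| .
\end{equation}
For $\xi\in\partial\Omega$ let
$$
\Delta_r(\xi)=\partial\Omega\cap\cB_r(\xi),\qquad z_R(\xi)=\xi+\big(8(L+1)Re_d,\,16R^2\big).
$$

\begin{theorem}\label{main4}
Let $\Omega$ be given by \eqref{graph}. There is a constant $C$, depending only on $d$, $\mu$ and $L$, such that if $\xi\in\partial\Omega$, $\xi'\in\Delta_R(\xi)$, $C\e\le r\le R$ and $z=z_R(\xi)$, then
\begin{equation}\label{comp}
C^{-1}\omega_0^z(\Delta_r(\xi'))\le\omega_\e^z(\Delta_r(\xi'))\le C\,\omega_0^z(\Delta_r(\xi')).
\end{equation}
\end{theorem}

Let $\sigma$ be the measure $dx'dt$ on $\partial\Omega$. Fix $a>1$ and define
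$$
Nu(\xi)=\sup\{|u(z)|:z\in\Omega,\ \|z-\xi\|\le a\,\delta(z)\},\qquad
f^*_\e(\xi)=\sup_{\Delta_\e(\xi)}|f| .
$$

\begin{theorem}\label{main5}
Let $\Omega$ be given by \eqref{graph} and let $1<q<\infty$. Suppose that for all $\xi$ and $R$ the measure $\omega_0^{z_R(\xi)}$ has a density $k$ on $\Delta=\Delta_R(\xi)$ with
\begin{equation}\label{RH}
\Big(\frac1{\sigma(\Delta)}\int_\Delta k^q\,d\sigma\Big)^{1/q}\le\frac{C_0}{\sigma(\Delta)} .
\end{equation}
Then for $q/(q-1)\le p<\infty$ and $f\in C_c(\partial\Omega)$, the solution $u_\e(z)=\int f\,d\omega_\e^z$ satisfies
\begin{equation}\label{Lp}
\|Nu_\e\|_{L^p(\sigma)}\le C\,\|f_\e^*\|_{L^p(\sigma)},
\end{equation}
where $C$ depends only on $d$, $\mu$, $L$, $a$, $p$, $q$ and $C_0$.
\end{theorem}

Condition \eqref{RH} concerns only the heat equation, after a linear change of variables. It holds with $q=2$ if $\psi$ is independent of $t$ \cite{FS}, so \eqref{Lp} holds for $2\le p<\infty$ in every Lipschitz graph cylinder. It holds for some $q$ if and only if the half-order time derivative of $\psi$ belongs to parabolic BMO \cite{LM,BHMN}.

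Uniform regularity in periodic homogenization goes back to M.~Avellaneda and F.~Lin \cite{AL}. For parabolic systems with time-dependent coefficients, J.~Geng and Z.~Shen \cite{GS} proved uniform interior Lipschitz estimates, together with boundary H\"older and $W^{1,p}$ estimates in $C^1$ cylinders. Their paper is our starting point. Boundary Lipschitz estimates in $C^{1,\alpha}$ cylinders were obtained in \cite{GShi}. In Lipschitz domains the uniform elliptic $L^2$ Dirichlet problem was solved by B.~Dahlberg and by C.~Kenig and Z.~Shen (see \cite{KS}). Their work was extended to parabolic equations with time-independent coefficients in \cite{CS}. K.~Nystr\"om \cite{N2} recently studied the $L^2$ Dirichlet problem for parabolic operators with spatially periodic coefficients. For elliptic operators with measurable periodic coefficients, large-scale harmonic measures and nontangential maximal functions are treated by Z.~Shen and J.~Zhuge \cite{SZ}; see also \cite{DGMQ}. As far as we know, these works all concern boundaries that are at least Lipschitz graphs. The perturbation theorems of \cite{FKP,An2} are close in spirit to Theorems \ref{main1} and \ref{main4}. They require the coefficients themselves to be close, which is not the case here.

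The usual arguments compare $u_\e$ with $u_0$ near the boundary, and their constants depend on the boundary. We instead regard the boundary as an absorbing potential and homogenize only in the whole space, one dyadic scale at a time. The error made at the scale $r$ is at most $\e/r$ times a local average of the absorption probability at that scale. The process cannot stay for long where this average is large without being absorbed (Theorem \ref{occ}). Hence the errors add up to $O(\e)$, whatever the potential. Theorem \ref{main1} then follows by a self-improvement argument of John--Nirenberg type.

Several ingredients are adapted from earlier work. The only result we use from homogenization theory is the kernel estimate of \cite{GS2}. Lemma \ref{cap} is a weighted parabolic form of the comparison of capacities in \cite{LSW}. Lemma \ref{barrier} is a probabilistic version of the strong barriers of \cite{An1}. The summation over scales in Section 6 is a variant of the schemes in \cite{ASm,ASh}. Since we rely on the maximum principle, systems are not covered.

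\section{Fundamental solutions and caloric measures}

In this section we collect the properties of an operator $\cH=\partial_t-\dv(A(x,t)\nabla)$ satisfying \eqref{ell} that will be needed. Periodicity enters only in Theorem \ref{kernel}. Unless stated otherwise, constants depend only on $d$ and $\mu$. Solutions are weak solutions; they are locally H\"older continuous by Nash's theorem.

The fundamental solution $\Gamma(x,t;y,s)$ has integral one in $x$ and in $y$. It satisfies Aronson's bounds \cite{Ar},
\begin{equation}\label{aron}
C^{-1}(t-s)^{-d/2}e^{-C\frac{|x-y|^2}{t-s}}\le\Gamma(x,t;y,s)\le C(t-s)^{-d/2}e^{-c_1\frac{|x-y|^2}{t-s}} .
\end{equation}
It therefore defines a continuous strong Markov process $Z_s=(X_s,t-s)$, started at $z=(x,t)$, such that $X_s$ has density $\Gamma(x,t;\cdot,t-s)$. Moreover,
\begin{equation}\label{exit}
\PP_z\Big(\sup_{s\le T}|X_s-x|\ge r\Big)\le Ce^{-cr^2/T}.
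\end{equation}
Write $\tau=\tau_{\Omega^c}$. If $\cH u=0$ in $\Omega$, then $u(Z_s)$, $s<\tau$, is a local martingale. The caloric measure is $\omega^z(E)=\PP_z(\tau<\infty,\ Z_\tau\in E)$, which is a solution as a function of $z$. We use Moser's Harnack inequality \cite{Mo} in the following form. If $u\ge0$ is a solution in $\cB_{2r}(z)$, then
\begin{equation}\label{harn}
u(z')\le \exp\Big(\frac{Cr^2}{t-t'}\Big)\,u(z)\qquad\text{for }z'=(x',t')\in\overline{\cB_r(z)},\ t'<t .
\end{equation}

Let $V\ge0$ be bounded. The absorption time $\zeta$ is the first time at which $\int_0^sV(Z_{s'})\,ds'$ reaches an independent exponential variable of mean one. For $\lambda\ge0$ set
\begin{equation}\label{FK}
P_sf(z)=\EE_zf(Z_s),\qquad
R^V_\lambda f(z)=\EE_z\int_0^\zeta e^{-\lambda s}f(Z_s)\,ds .
\end{equation}
Thus $R^V_\lambda=(\lambda+\cH+V)^{-1}$. We write $R_\lambda$ when $V=0$, and $G^V=R_0^V$. Then
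\begin{equation}\label{ident}
G^V(Vg)=\EE_z[g(Z_\zeta);\zeta<\infty],\qquad G^V=R^V_\lambda+\lambda G^VR_\lambda^V .
\end{equation}
For $\lambda>0$ let $\gamma_\lambda=R_\lambda^VV=\EE_ze^{-\lambda\zeta}$. This function takes values in $[0,1]$ and decreases with $\lambda$. It satisfies
\begin{equation}\label{gam}
\gamma_\lambda=R_\lambda\big[V(1-\gamma_\lambda)\big],\qquad
P_s\gamma_\lambda\le e^{\lambda s}\gamma_\lambda,\qquad
\lambda G^V\gamma_\lambda\le G^VV\le1 .
\end{equation}

\begin{lemma}\label{thicklemma}
Let $\Omega$ be thick below the scale $r_0$, let $n_0\ge1$, and let $0<\rho\le n_0r_0$. The following hold for $z\in\Omega$, with positive constants depending only on $d$, $\mu$, $c_0$ and $n_0$.

{\rm(a)} If $\delta(z)\le n_0r_0$, then with probability at least $c$ the process leaves $\Omega$ before it leaves $\cB_{C_1\delta(z)}(z)$.

{\rm(b)} The probability that it leaves $\cB_\rho(z)$ by the time $\tau$ is at most $C(\delta(z)/\rho)^\beta$.

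{\rm(c)} $\EE_z\int_0^\tau 1_{\{\delta(Z_s)\le\rho\}}\,ds\le C\rho^2$.
\end{lemma}

\begin{proof}
Write $\delta=\delta(z)$ and $r=\min(\delta,r_0)$. Start from a point of $\Omega^c$ nearest to $z$ and apply \eqref{thick} repeatedly, each time at a point in the support of the previous measure. After a bounded number of steps we obtain a measure $\nu$ as in \eqref{thick}, supported in $\Omega^c\cap\cB_{C\delta}(z)$ at times earlier than $t-\delta^2$.

Let $v=\int\Gamma(\cdot\,;z')\,d\nu(z')$. Since $\Gamma(z;z')\le C\|z-z'\|^{-d}$, we have $v\le Cr^{-d}$ everywhere. By \eqref{aron}, $v(z)\ge cr^{-d}$. Also, $v$ is a solution off $\operatorname{supp}\nu$ and vanishes at early times. Hence the process hits $\operatorname{supp}\nu$ with probability at least $c$, necessarily within time $C\delta^2$. In view of \eqref{exit}, this gives (a) for $C_1$ large.

For (b), apply (a) at the exit times from the balls $\cB_{\rho_j}(z)$, where $\rho_j=(2C_1+2)^j\delta\le\rho/2$. At the $j$th exit time the distance to $\Omega^c$ is at most $2\rho_j$. So the process survives until the next exit time with conditional probability at most $1-c$.

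For (c), note that from any point with $\delta\le\rho$ the process leaves $\Omega$ within time $C_1^2\rho^2$ with probability at least $c$. The expected number of such attempts is at most $1/c$.
\end{proof}

Part (b) and Nash's theorem give the usual H\"older estimate up to a portion of the boundary on which the data vanish.

The next result is the scalar case of \cite[Theorem 1.1]{GS2}. We decrease $\mu$ and $c_1$ if necessary, so that $\widehat A$ also satisfies \eqref{ell} and the same $c_1$ may be used in \eqref{aron} and \eqref{GSest}.

\begin{theorem}\label{kernel}
Assume \eqref{ell} and \eqref{per}. The fundamental solutions of $\partial_t+\cL_\e$ and $\partial_t+\cL_0$ satisfy
\begin{equation}\label{GSest}
|\Gamma_\e(x,t;y,s)-\Gamma_0(x,t;y,s)|\le C\e\,(t-s)^{-\frac{d+1}2}e^{-c_1\frac{|x-y|^2}{t-s}}\qquad\text{for }t>s.
\end{equation}
\end{theorem}

\section{An occupation estimate}

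Throughout this section $\cH$ and $\wt\cH$ are any two operators satisfying \eqref{ell}, and a tilde marks the objects associated with $\wt\cH$. The potential $V\ge0$ is bounded and compactly supported. No constant will depend on $V$.

Let $\kappa=\frac12\min(\mu^2,\sqrt{c_1})$ and define
$$
\phi_r(x,t)=\exp\Big(-\frac{\kappa|x|}{r}-\frac{|t|}{2r^2}\Big),\qquad \Phi_r=r^{-d-2}\phi_r .
$$
Then $\phi_r(z-z')\le\phi_r(z)/\phi_r(z')$. By the choice of $\kappa$,
\begin{equation}\label{kap}
e^{\kappa|x|/r}\,e^{-c_1|x|^2/s}\le e^{s/(8r^2)}\,e^{-c_1|x|^2/(2s)} .
\end{equation}
Convolutions are taken in $\R^{d+1}$.

\begin{theorem}\label{occ}
For every $r>0$ and $\lambda=r^{-2}$,
\begin{equation}\label{occest}
\lambda\,G^V\big(\Phi_r*\wt\gamma_\lambda\big)\le C .
\end{equation}
\end{theorem}

The inequality $\lambda G^V\gamma_\lambda\le1$ in \eqref{gam} has to be improved in two ways: we change the operator, and we insert an average. By parabolic rescaling we may take $r=\lambda=1$. We then write $\gamma=\gamma_1$ and $\wt\gamma=\wt\gamma_1$. Theorem \ref{occ} follows from the next two lemmas.

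\begin{lemma}\label{cap}
The functions $\phi_1*\gamma$, $\phi_1*\wt\gamma$ and $\phi_1*[V(1-\wt\gamma)]$ are pointwise comparable.
\end{lemma}

\begin{proof}
Fix $z_0$ and let $\varphi=\phi_1(z_0-\cdot)$, so that $|\nabla\varphi|\le\kappa\varphi$ and $|\partial_t\varphi|\le\varphi/2$. Let $\gamma^*$ be the analogue of $\gamma$ for the adjoint $\cH^*$, with time reversed. Then
$$
(1+\cH)\gamma=V(1-\gamma),\quad (1+\wt\cH)\wt\gamma=V(1-\wt\gamma),\quad (1+\cH^*)\gamma^*=V(1-\gamma^*).
$$
The right-hand sides are in $L^2(\R^{d+1})$. Hence the three functions belong to $L^2(\R;H^1)$, with time derivatives in $L^2(\R;H^{-1})$. They take values in $[0,1]$. For each of them set $m(\eta)=\int\varphi V(1-\eta)$. Testing its equation with $\varphi\eta$ and using $\kappa\le\mu^2/2$, we obtain
\begin{equation}\label{en}
\int\varphi\,\big(\eta^2+|\nabla\eta|^2\big)\le C\,m(\eta).
\end{equation}

Now test the equation for $\wt\gamma$ with $\varphi\gamma^*$, test the equation for $\gamma^*$ with $\varphi\wt\gamma$, and subtract. Since $(1-\wt\gamma)\gamma^*-(1-\gamma^*)\wt\gamma=\gamma^*-\wt\gamma$, this gives
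$$
m(\wt\gamma)-m(\gamma^*)=-\int\wt\gamma\,\gamma^*\,\partial_t\varphi
+\int\wt A\nabla\wt\gamma\cdot\nabla(\varphi\gamma^*)-\int A^T\nabla\gamma^*\cdot\nabla(\varphi\wt\gamma).
$$
By \eqref{en} and the Cauchy inequality, $|m(\wt\gamma)-m(\gamma^*)|\le C\sqrt{m(\wt\gamma)m(\gamma^*)}$. Therefore $m(\wt\gamma)$ and $m(\gamma^*)$ are comparable. The special case $\wt\cH=\cH$ shows that $m(\gamma)$ and $m(\gamma^*)$ are comparable too.

Finally, \eqref{aron} and \eqref{kap} give
$$
c\,\varphi(y,t)\le\int_0^\infty e^{-s}\int_{\R^d}\Gamma(x,t+s;y,t)\,\varphi(x,t+s)\,dx\,ds\le C\varphi(y,t).
$$
By the first identity in \eqref{gam}, $\int\varphi\gamma$ is thus comparable to $m(\gamma)$. In the same way $\int\varphi\wt\gamma$ is comparable to $m(\wt\gamma)$.
\end{proof}

\begin{lemma}\label{spread}
We have $G^V(\phi_1*\gamma)\le C$.
\end{lemma}

\begin{proof}
For $k\ge1$ let $I_k=\|G^V(\phi_k*\gamma)\|_\infty$. Since $\|\gamma\|_{L^1}\le\|V\|_{L^1}$, we have the a priori bound
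\begin{equation}\label{apriori}
I_k\le 4k^2\|V\|_{L^1}.
\end{equation}
We will prove that
\begin{equation}\label{rec}
I_k\le Ck^{d+4}+2^{-d-5}I_{2k}.
\end{equation}
Iterating \eqref{rec} and using \eqref{apriori} then gives $I_1\le C$.

Let $T=\ell k^2$, where $\ell\ge2$ will be chosen. By the Markov property, $G^Vf\le T\|f\|_\infty+G^VP_Tf$ for $f\ge0$. Hence
\begin{equation}\label{split}
G^V(\phi_k*\gamma)\le C\ell k^{d+4}+G^VP_T(\phi_k*\gamma).
\end{equation}
By \eqref{aron} and \eqref{kap}, $P_T(\phi_k*\gamma)\le J*\gamma$, where
$$
J(x,s)=Ce^{\ell/8}\phi_k(x,s-\ell k^2)
$$
and $C$ does not depend on $\ell$.

If $s\le k^2$, then $|s-\ell k^2|\ge(\ell-2)k^2+|s|$, and so $J\le Ce^{-3\ell/8}\phi_{2k}$. Fix $\ell$ so that this constant is at most $2^{-d-5}$. For $s\ge k^2$ we have $J\le C\phi_k$, and $\phi_k/\phi_{2k}\to0$ as $|x|/k+s/k^2\to\infty$. Thus there is a constant $\ell'$ such that
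$$
J\le2^{-d-5}\phi_{2k}+C\,1_{D_k},\qquad D_k=\{|x|\le\ell'k,\ k^2\le s\le\ell'k^2\}.
$$

Put $\lambda=k^{-2}$, so that $\gamma\le\gamma_\lambda$. The lower bound in \eqref{aron} and the second relation in \eqref{gam} give
$$
1_{D_k}*\gamma\le Ck^d\int_{k^2}^{\ell'k^2}P_s\gamma_\lambda\,ds\le Ck^{d+2}\gamma_\lambda .
$$
By the third relation in \eqref{gam}, $G^V(1_{D_k}*\gamma)\le Ck^{d+4}$. Together with \eqref{split}, this proves \eqref{rec}.
\end{proof}

\section{Absorbing potentials and proof of Theorems \ref{main2} and \ref{main3}}

In this section and the next we rescale so that $\e=1$. We let $\cH$ and $\wt\cH$ be the operators $\partial_t+\cL_1$ and $\partial_t+\cL_0$, \emph{in either order}. By Theorem \ref{kernel}, for $\lambda=r^{-2}$,
\begin{equation}\label{Kr}
\lambda\,\big|(R_\lambda-\wt R_\lambda)f\big|\le C\,\mathcal K_r*|f|,\qquad
\mathcal K_r(x,s)=\lambda e^{-\lambda s}s^{-\frac{d+1}2}e^{-c_1|x|^2/s}\,1_{\{s>0\}} .
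\end{equation}

\begin{lemma}\label{err}
Let $V\ge0$ be bounded and compactly supported, and let $\lambda=r^{-2}$. Suppose that $0\le F\le1$ and $\Phi_r*F\le C\,\Phi_r*\wt\gamma_\lambda$. Then $w=\mathcal K_r*F$ satisfies
$$
\|w\|_\infty+\lambda\|G^Vw\|_\infty\le C/r .
$$
\end{lemma}

\begin{proof}
By \eqref{kap}, $\int\mathcal K_r/\phi_r\le C/r$. It follows that $w\le C/r$ and $\Phi_r*\mathcal K_r\le(C/r)\Phi_r$. Let $n=d+1$. Iterating the second identity in \eqref{ident} and using $R_\lambda^V\le R_\lambda$, we get
$$
\lambda G^Vw\le n\|w\|_\infty+\lambda G^V(\lambda R_\lambda)^nw .
$$
The kernel of $(\lambda R_\lambda)^n$ is $\lambda^ns^{n-1}e^{-\lambda s}\Gamma/(n-1)!$, where $s$ is the time lag. By \eqref{aron} and \eqref{kap} it is at most $C\Phi_r$. Therefore
$$
(\lambda R_\lambda)^nw\le C\,\Phi_r*\mathcal K_r*F\le (C/r)\,\Phi_r*\wt\gamma_\lambda ,
$$
and Theorem \ref{occ} completes the proof.
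\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
We may assume that $0\le g\le1$. We may also assume that $V$ has compact support. Indeed, if $V$ is replaced by $V1_{\cB_n(0)}$ and the same exponential variable is used, then along each path the absorption time equals $\zeta$ for all large $n$. All functions below are then bounded and vanish at early times.

Let $\|V\|_\infty=m^{-2}$, $r_j=2^jm$ and $\lambda_j=r_j^{-2}$. Put
$$
h=G^V(Vg),\qquad \wt h=\wt G^V(Vg),\qquad f=V(g-\wt h),
$$
so that $0\le\wt h\le1$ and $\wt\cH\wt h=f$. Define
$$
v_j=\wt R_{\lambda_j}f=\wt h-\lambda_j\wt R_{\lambda_j}\wt h .
$$
Then $v_j\to\wt h$ pointwise as $j\to\infty$. Moreover,
$$
(\lambda_j+\wt\cH+V)v_j=V\big(g-\lambda_j\wt R_{\lambda_j}\wt h\big).
$$
The last factor lies in $[-1,1]$, and hence
\begin{equation}\label{vj}
|v_j|\le\wt\gamma_{\lambda_j}.
\end{equation}

We now correct each dyadic piece of $\wt h$. Set
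$$
w_0=(R_{\lambda_0}-\wt R_{\lambda_0})f,\qquad
w_j=(\lambda_{j-1}-\lambda_j)(R_{\lambda_j}-\wt R_{\lambda_j})v_{j-1}\quad(j\ge1).
$$
By the resolvent identity,
$$
v_0+w_0=R_{\lambda_0}f,\qquad v_j-v_{j-1}+w_j=(\lambda_{j-1}-\lambda_j)R_{\lambda_j}v_{j-1}.
$$
Consequently,
\begin{equation}\label{tele}
\begin{aligned}
\cH(v_0+w_0)&=f-\lambda_0v_0-\lambda_0w_0,\\
\cH(v_j-v_{j-1}+w_j)&=\lambda_{j-1}v_{j-1}-\lambda_jv_j-\lambda_jw_j .
\end{aligned}
\end{equation}

For $j\ge1$, \eqref{Kr} and \eqref{vj} give $|w_j|\le C\mathcal K_{r_j}*\wt\gamma_{\lambda_j}$. For $j=0$ we have $|w_0|\le C\mathcal K_{r_0}*(V/\lambda_0)$. Since $V\le\lambda_0$, we have $\wt\gamma_{\lambda_0}\le1/2$, and so $V\le2V(1-\wt\gamma_{\lambda_0})$. Lemma \ref{cap}, rescaled, then shows that
$$
\Phi_{r_0}*(V/\lambda_0)\le C\,\Phi_{r_0}*\wt\gamma_{\lambda_0}.
$$
Thus Lemma \ref{err} applies in all cases and yields
\begin{equation}\label{wj}
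\|w_j\|_\infty+\lambda_j\big\|G^V|w_j|\big\|_\infty\le C/r_j .
\end{equation}

Let $w=\sum_jw_j$. Summing \eqref{tele} gives $\cH(\wt h+w)=f-\sum_j\lambda_jw_j$, that is,
$$
(\cH+V)(\wt h+w)=Vg+Vw-\sum_j\lambda_jw_j .
$$
We apply $G^V$ and obtain
$$
h-\wt h=w-G^V(Vw)+\sum_j\lambda_jG^Vw_j .
$$
Since $G^VV\le1$, it follows from \eqref{wj} that $\|h-\wt h\|_\infty\le C\sum_jr_j^{-1}\le C/m$. This is \eqref{res}.
\end{proof}

To pass from potentials to hitting times, we surround the obstacle with an absorbing layer.

\begin{lemma}\label{layer}
Let $F$ be closed, $M\ge16m$ and $V=m^{-2}1_{F^M}$. Then for either process and any $z\notin F^M$,
$$
\PP_z(\tau_F<\infty,\ \tau_F\le\zeta)\le Ce^{-cM/m}.
$$
\end{lemma}

\begin{proof}
Before reaching $F$, the process reaches a point at distance $M/2$ from $F$. Consider the time interval of length $Mm\le M^2/16$ that follows. By \eqref{exit}, except with probability $Ce^{-cM/m}$, the process stays within distance $M/4$ of that point, and hence in $F^M\setminus F$. In that case it escapes absorption with probability at most $e^{-M/m}$.
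\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main3}]
Write $M=r$. We may assume that $M$ is large. If $z\in K^M$, the left side of \eqref{prok} vanishes. If $z\in E^M\setminus K^M$, the right side is at least one. So assume that $z\notin F^M$, where $F=E\cup K$. Let $V=m^{-2}1_{F^M}$, and let $g$ be the indicator of $E^M\setminus K^M$.

If $\tau_E<\tau_{K^M}$ and $\zeta<\tau_F$, then $g(Z_\zeta)=1$. If $g(Z_\zeta)=1$ and $\zeta<\tau_F$, then $\tau_{E^M}<\tau_K$. By Lemma \ref{layer} and Theorem \ref{main2},
$$
\begin{aligned}
\PP_z(\tau_E<\tau_{K^M})&\le G^V(Vg)(z)+Ce^{-cM/m}\\
&\le\wt G^V(Vg)(z)+Cm^{-1}+Ce^{-cM/m}\\
&\le\wt\PP_z(\tau_{E^M}<\tau_K)+Cm^{-1}+Ce^{-cM/m}.
\end{aligned}
$$
Now take $m=M/(C\log M)$ with $C$ large.
\end{proof}

\section{A supermartingale argument and proof of Theorem \ref{main1}}

We keep the notation of Section 4 and assume that $\Omega$ is thick below the scale $1$. Constants may now depend on $c_0$. Let $u>0$ be a solution of $\wt\cH u=0$ in $\Omega$. We will observe $u$ along the process of the \emph{other} operator $\cH$, at a suitable sequence of stopping times.

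Fix an integer $M\ge2$ for which the error term in \eqref{prok}, with $r=M$, is at most $1/4$. Using \eqref{exit}, fix $\ell\ge4$ such that
\begin{equation}\label{half}
\PP_z\Big(\sup_{s\le16M^2}|X_s-x|\ge\ell M\Big)\le\frac12 .
\end{equation}
Let $M'=(2\ell+20)M$. Let $b=(0,4M^2)\in\R^d\times\R$ and $u^+=u(\cdot+b)$. Since $4M^2$ is an integer, $\wt\cH u^+=0$ in $\Omega-b$.

For the process started at $z\in\Omega$ we define a stopping time $S$ as follows.

\smallskip
\emph{Short step.} If $\delta(z)\le M'$, then $S$ is the exit time from $\cB_{\delta(z)/2}(z)$.

\emph{Long step.} If $\delta(z)>M'$, let $S'$ be the first time at which $|X_s-x|=\ell M$ or $s=16M^2$. If $S'<16M^2$, put $S=S'$. Otherwise let $z_1=Z_{S'}$, and let $S$ be the first time after $S'$ at which the process hits $\{\delta\le10M\}$ or the closed set
$$
E_1=\Big\{z':\ \delta(z')\ge10M,\ \ \min_{\overline{\cB_M(z')}}u^+\ge4u^+(z_1)\Big\}.
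$$
Note that $\delta(z_1)>20M$ and $z_1\notin E_1$. A long step stays in $\{\delta\ge10M\}$, and it may last forever.

\begin{lemma}\label{step}
{\rm(a)} On $\{S<\infty\}$ we have $u(Z_S)\le e^Yu(z)$, where $Y\ge0$ and $\PP_z(Y>y)\le Ce^{-cy}$ for all $y>0$.

{\rm(b)} If $\delta(z)>M'$, then with probability at least $1/4$ either $S=\infty$ or $\delta(Z_S)=10M$.
\end{lemma}

\begin{proof}
For a short step, \eqref{harn} gives (a) with $Y=C\delta(z)^2/S$. The tail bound for $Y$ follows from \eqref{exit}.

For a long step we take $Y=CM^2/S'$, which has the same tail bound. If $S'<16M^2$, we apply \eqref{harn} in $\cB_{2\ell M}(z)$. Suppose that $S'=16M^2$. The point $z_1+b$ lies in $\overline{\cB_{\ell M}(z)}$ and is earlier than $z$ by $12M^2$. Hence $u^+(z_1)\le Cu(z)$.

By continuity, the minimum of $u^+$ over $\overline{\cB_M(Z_S)}$ is at most $4u^+(z_1)$. So there is a point $z''$ with $\|z''-Z_S\|\le3M$, later than $Z_S$ by at least $3M^2$, at which $u(z'')\le4u^+(z_1)$. Since $\delta(z'')\ge7M$, \eqref{harn} gives $u(Z_S)\le Cu(z'')\le Cu(z)$. This proves (a).

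For (b), let $K=\Omega^c-b$, so that $K^M\subset\{\delta\le3M\}$. The function $u^+$ is a positive solution for $\wt\cH$ off $K$, and $u^+\ge4u^+(z_1)$ on $E_1^M$. Optional stopping gives $\wt\PP_{z_1}(\tau_{E_1^M}<\tau_K)\le1/4$. By Theorem \ref{main3} and the choice of $M$,
$$
\PP_{z_1}\big(\tau_{E_1}<\tau_{\{\delta\le10M\}}\big)\le\PP_{z_1}\big(\tau_{E_1}<\tau_{K^M}\big)\le\frac12 .
$$
By \eqref{half}, the event $S'=16M^2$ has probability at least $1/2$, and (b) follows.
\end{proof}

Iterating the rule gives stopping times $0=S_0<S_1<\cdots$ and a Markov chain $z^{(k)}=Z_{S_k}$ in $\Omega$. The chain ends if some $S_k$ is infinite. During each step the process moves a distance at least $\min(\delta(z^{(k)})/2,4M)$. By continuity of paths it follows that
\begin{equation}\label{conv}
S_k\uparrow\tau\quad\text{and}\quad z^{(k)}\to Z_\tau\qquad\text{on }\{\tau<\infty\}.
\end{equation}

Let $\beta$ be the exponent in Lemma \ref{thicklemma} for $r_0=1$ and $n_0=2M'$. Define
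$$
\Psi_0(z)=\min(\delta(z),1)^{\beta/2},\qquad
\Psi(z)=\EE_z\sum_{k:\,S_k<\infty}\Psi_0(z^{(k)}).
$$

\begin{lemma}\label{barrier}
We have $\Psi_0\le\Psi\le C\Psi_0$, where $C$ does not depend on $u$.
\end{lemma}

\begin{proof}
The lower bound is the term $k=0$. For $\rho=2^{-j}M'$, $j\ge0$, let $n_\rho$ be the number of $k$ with $\rho/2<\delta(z^{(k)})\le\rho$. Let $n_\infty$ be the number of long steps.

A step counted by $n_\rho$ stays in $\{\delta\le2\rho\}$. By \eqref{exit}, its conditional expected duration is at least $c\rho^2$. Lemma \ref{thicklemma}(c) then gives $\EE_zn_\rho\le C$ for every $z$. By Lemma \ref{step}(b),
$$
\tfrac14\,\EE_zn_\infty\le1+\EE_z\#\{k:\delta(z^{(k)})=10M\}\le C .
$$

If $\delta(z)\le\rho/4$, the process has to leave $\cB_{\rho/4}(z)$ before it can reach $\{\delta>\rho/2\}$. Hence the strong Markov property and Lemma \ref{thicklemma}(b) improve these bounds to
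$$
\EE_zn_\rho\le C\min\big(1,\delta(z)/\rho\big)^\beta,\qquad
\EE_zn_\infty\le C\min(1,\delta(z))^\beta .
$$
Multiplying the first bound by $\rho^{\beta/2}$ and summing over $\rho$, we obtain $\Psi\le C\Psi_0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
By the Markov property and Lemma \ref{barrier},
$$
\EE_z[\Psi(Z_S);S<\infty]=\Psi(z)-\Psi_0(z)\le(1-c)\Psi(z).
$$
Also, $\Psi(Z_S)\le C\Psi(z)$, because a short step increases $\delta$ by a factor of at most $3/2$, and $\Psi_0(z)=1$ at the start of a long step. By Lemma \ref{step}(a), $\EE_z(e^{\theta Y}-1)\le C\theta$ for small $\theta$. Therefore
$$
\EE_z\big[(u^\theta\Psi)(Z_S);S<\infty\big]\le(1-c+C\theta)\,(u^\theta\Psi)(z).
$$
Fix $\theta>0$ with $C\theta\le c$. Then $(u^\theta\Psi)(z^{(k)})1_{\{S_k<\infty\}}$ is a nonnegative supermartingale.

We apply this to $u(z)=\wt\omega^z(E^1)+\eta$, where $\eta>0$. Let $a_0=(2+2C_1)^{-1}$, with $C_1$ as in Lemma \ref{thicklemma}. By part (a) of that lemma,
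\begin{equation}\label{low}
\wt\omega^{z'}(E^1)\ge c\qquad\text{if }z'\in\Omega\text{ and }\dist(z',E)\le2a_0 .
\end{equation}
We may thus assume that $\dist(z,E)>2a_0$. Let $n\ge1$ be the first index with $\dist(z^{(n)},E)\le2a_0$. By \eqref{conv}, $n$ is finite whenever $\tau<\infty$ and $Z_\tau\in E$.

We claim that $\omega^{z^{(n)}}(E)\le C\Psi(z^{(n)})$. If $\dist(z^{(n)},E)\ge a_0$, this follows from Lemma \ref{thicklemma}(b). Otherwise the last step covered a distance at least $a_0$. It was a short step, since $\delta(z^{(n)})<10M$. Hence $\delta(z^{(n)})\ge\delta(z^{(n-1)})/2\ge a_0$, and $\Psi(z^{(n)})\ge c$. This proves the claim.

Using the claim, \eqref{low}, and optional stopping, we find that
$$
\omega^z(E)=\EE_z\big[\omega^{z^{(n)}}(E);n<\infty\big]
\le C\,\EE_z\big[(u^\theta\Psi)(z^{(n)});n<\infty\big]\le C\,u(z)^\theta .
$$
Now let $\eta\to0$. Since the order of $\cH$ and $\wt\cH$ was arbitrary, both inequalities in \eqref{Ainf} follow.
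\end{proof}

\begin{remark}\label{sharp}
Neither inequality in \eqref{Ainf} holds with $\theta=1$. Let $d=2$ and $A=\operatorname{diag}(\alpha(y_2),1)$, where $\alpha=1$ on $(0,\frac12)$ and $\alpha=3$ on $(\frac12,1)$. Then $\widehat A=\operatorname{diag}(2,1)$. Let $D$ be the half-strip $\{x_1>0,\ 0<x_2<\e/2\}$, let $\Omega=D\times\R$, and let $E=\partial\Omega\cap\{x_1=0\}$. Separation of variables shows that along the axis of $D$, the $\omega_\e^z$-measures of $E$ and $E^\e$ decay like $e^{-2\pi x_1/\e}$. Their $\omega_0^z$-measures decay like $e^{-\sqrt2\pi x_1/\e}$. So the second inequality requires $\theta\le1/\sqrt2$. The half-strip with $\e/2<x_2<\e$ shows in the same way that the first requires $\theta\le\sqrt{2/3}$.
\end{remark}

\begin{remark}\label{harm}
Suppose that $A$ is independent of time and $\Omega=D\times\R$. Then $\omega_\e$ projects to the elliptic measure of $D$, and $\omega_0$ projects to harmonic measure, up to a linear change of variables.

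If $\omega_0^x$ gives mass at least $1-\eta$ to a set $F$, then \eqref{Ainf}, applied to the complement of $F^{\e}$, shows that $\omega_\e^x$ gives mass at most $C\eta^\theta$ to that complement. The same is true with the two measures interchanged. Bounds on the number of balls of radius $\e$ needed to carry most of harmonic measure, such as those behind the theorems of Makarov \cite{Ma} and Bourgain \cite{Bo}, therefore carry over to periodic media.

Similarly, suppose that $\partial D$ is Ahlfors regular and that $\omega_0$ is in weak-$A_\infty$ with respect to surface measure $\sigma$; see \cite{AHMMT} for a geometric characterization. Then $\omega_0^x(E)\le C(\sigma(E)/\delta(x)^{d-1})^{\vartheta}$ for some $\vartheta>0$. By Theorem \ref{main1},
$$
\omega_\e^x(E)\le C\big(\sigma(E^\e)/\delta(x)^{d-1}\big)^{\vartheta\theta}\qquad\text{for all }0<\e\le\operatorname{diam}\partial D .
$$
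\end{remark}

\section{Graph domains and proof of Theorems \ref{main4} and \ref{main5}}

In this section we return to general $\e>0$. We begin with a convergence rate in which the domain enters only through its thickness.

\begin{lemma}\label{rate}
Let $U$ be open and thick below the scale $\rho\ge\e$, and let $0<\alpha\le1$. Suppose that $|f|\le1$ and $|f(z)-f(z')|\le(\|z-z'\|/\rho)^\alpha$ on $\partial U$. Let $u_\e$ and $u_0$ be the integrals of $f$ against the two caloric measures of $U$. Then
$$
\|u_\e-u_0\|_{L^\infty(U)}\le C(\e/\rho)^\vartheta,
$$
where $C$ and $\vartheta>0$ depend only on $d$, $\mu$, $c_0$ and $\alpha$.
\end{lemma}

\begin{proof}
We may assume that $\e=1$ and that $\rho$ is large. Extend $f$ to $\R^{d+1}$ with the same bounds. Let $K=U^c$, $m=\rho^{1/3}$ and $M=\rho^{2/3}$, and let $u$ be either of the two solutions. Lemma \ref{thicklemma}(b), applied with the radius $\sqrt{M\rho}$, gives
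$$
|u-f|\le C\rho^{-\vartheta}\qquad\text{in }U\cap K^M
$$
for some $\vartheta\in(0,1/3]$. This proves the lemma at points of $K^M$.

For $z\notin K^M$, take $V=m^{-2}1_{K^M}$. By Lemma \ref{layer} and the strong Markov property,
$$
u(z)=\EE_z[u(Z_\zeta);\zeta<\tau_K]+O(e^{-cM/m})=G^V(Vf)(z)+O(\rho^{-\vartheta}).
$$
By Theorem \ref{main2}, the values of $G^V(Vf)(z)$ for the two operators differ by at most $C/m$.
\end{proof}

From now on $\Omega$ is given by \eqref{graph}, and constants may depend on $L$. Such a domain is thick below every scale: in \eqref{thick} one may take normalized Lebesgue measure on a cylinder lying under the graph.

A linear change of the space variables that preserves the vertical direction turns $\partial_t+\cL_0$ into the heat operator, and $\Omega$ into a domain of the same type. We may therefore use the Carleson estimate, the doubling property and the change of pole formula for the heat equation \cite{LM,N1,HLN}. They may be summarized as follows. There is a measure $\omega_*$ on $\partial\Omega$, the caloric measure with pole at infinity, such that for $\xi\in\partial\Omega$ and $0<r\le R$,
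\begin{align}
&0<\omega_*(\Delta_{2r}(\xi))\le C\,\omega_*(\Delta_r(\xi))<\infty,\label{dbl}\\
&\omega_0^z(\Delta_r(\xi))\le C\,\frac{\omega_*(\Delta_r(\xi))}{\omega_*(\Delta_R(\xi))}\qquad\text{for }z\in\Omega\setminus\cB_R(\xi),\label{up}\\
&\omega_0^{z_R(\xi)}(\Delta_r(\xi'))\ge c\,\frac{\omega_*(\Delta_r(\xi'))}{\omega_*(\Delta_R(\xi))}\qquad\text{for }\xi'\in\Delta_R(\xi).\label{lo}
\end{align}
No estimate of this kind is assumed for $\e>0$.

\begin{theorem}\label{rel}
Let $\xi\in\partial\Omega$ and $\e\le r\le R$. Suppose that $f$ vanishes outside $\Delta_r(\xi)$, that $|f|\le1$, and that $|f(z)-f(z')|\le2\|z-z'\|/r$ on $\partial\Omega$. Then for $z\in\Omega\setminus\cB_R(\xi)$,
\begin{equation}\label{relest}
\Big|\int f\,d\omega_\e^z-\int f\,d\omega_0^z\Big|\le C\Big(\frac\e r\Big)^\vartheta\,\frac{\omega_*(\Delta_r(\xi))}{\omega_*(\Delta_R(\xi))},
\end{equation}
where $C$ and $\vartheta>0$ depend only on $d$, $\mu$ and $L$.
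\end{theorem}

\begin{proof}
Write $\xi=(y,s)$ and $\rho_j=2^jr$. Define
$$
T_j=\overline{B(y,\rho_j)}\times(-\infty,s+\rho_j^2],\qquad U_0=\Omega,\qquad U_j=\Omega\setminus T_j\quad(j\ge1).
$$
The set $U_j$ is thick below the scale $\rho_j$, with a constant independent of $j$. Let $H(z)=\int f\,d\omega_\e^z$, with $H=f$ on $\partial\Omega$. Let $v_j$ be the solution of the homogenized equation in $U_j$ with boundary values $H$. In particular, $v_0(z)=\int f\,d\omega_0^z$. All these functions vanish for $t\le s-r^2$. Put
$$
m_j=\sup_{U_j}|H|,\qquad W_j=\omega_*(\Delta_{\rho_j}(\xi)),\qquad m_{-1}=1,\qquad W_{-1}=W_0 .
$$

For $j\ge1$, the set $\partial U_j$ is at distance at least $\rho_{j-1}$ from $T_{j-1}$, and $f=0$ outside $T_0$. By the interior and boundary H\"older estimates,
$$
|H(z)-H(z')|\le Cm_{j-1}(\|z-z'\|/\rho_j)^\alpha\qquad\text{on }\partial U_j
$$
for some $\alpha>0$. For $j=0$ this holds by assumption. Lemma \ref{rate} gives
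\begin{equation}\label{ej}
e_j:=\sup_{U_j}|H-v_j|\le C(\e/\rho_j)^\vartheta m_{j-1}.
\end{equation}

In $U_{j+1}$, the function $v_{j+1}-v_j$ solves the homogenized equation with boundary values $H-v_j$. These values are bounded by $e_j$ and vanish outside $\Omega\cap\overline{\cB_{\rho_{j+1}}(\xi)}$. On that set $\omega_0^{z}(\Delta_{C\rho_j}(\xi))\ge c$, by Lemma \ref{thicklemma}(a). The strong Markov property, \eqref{dbl} and \eqref{up} therefore give, for $n>j$ and $z\in U_n$,
$$
|v_{j+1}(z)-v_j(z)|\le Ce_j\,\omega_0^z(\Delta_{C\rho_j}(\xi))\le Ce_j\,W_j/W_n .
$$

Let $q_j=m_jW_j/W_0$. Summing over $j$ and using \eqref{ej} and \eqref{dbl}, we obtain
\begin{equation}\label{sum}
\sup_{U_n}|H-v_0|\le e_n+C\sum_{j<n}e_j\frac{W_j}{W_n}
\le C\Big(\frac\e r\Big)^\vartheta\frac{W_0}{W_n}\sum_{j=0}^n2^{-j\vartheta}q_{j-1}.
\end{equation}
By \eqref{up}, $|v_0|\le CW_0/W_n$ in $U_n$. Hence
$$
q_n\le C+C\sum_{j=0}^n2^{-j\vartheta}q_{j-1},\qquad q_{-1}=1 .
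$$
The discrete Gronwall inequality shows that $q_n\le C$ for all $n$. So the sum in \eqref{sum} is bounded.

Finally, choose $n\ge0$ with $\rho_n<R\le\rho_{n+1}$, or $n=0$ if $R=r$. A point $z\in\Omega\setminus\cB_R(\xi)$ either lies in $U_n$ or has $t\le s-R^2$. In the first case \eqref{relest} follows from \eqref{sum} and \eqref{dbl}. In the second case $H(z)=v_0(z)=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main4}]
For $\xi'\in\partial\Omega$ and $r>0$, let $f_r=\min\{1,\,2(1-\|\cdot-\xi'\|/r)_+\}$. This function equals one on $\Delta_{r/2}(\xi')$ and vanishes outside $\Delta_r(\xi')$. Theorem \ref{rel} applied to $f_{2r}$, together with \eqref{dbl} and \eqref{up}, gives
\begin{equation}\label{upe}
\omega_\e^z(\Delta_r(\xi'))\le C\,\frac{\omega_*(\Delta_r(\xi'))}{\omega_*(\Delta_R(\xi'))}
\qquad\text{for }\e/2\le r\le R,\ z\in\Omega\setminus\cB_R(\xi').
\end{equation}
(If $2r>R$, this is immediate from \eqref{dbl}.)

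Now let $\xi'\in\Delta_R(\xi)$ and $z=z_R(\xi)$, so that $z\notin\cB_R(\xi')$. By \eqref{dbl}--\eqref{lo}, both $\omega_0^z(\Delta_r(\xi'))$ and $\int f_r\,d\omega_0^z$ are comparable to the ratio in \eqref{upe}. This gives the upper bound in \eqref{comp}. By Theorem \ref{rel},
$$
\omega_\e^z(\Delta_r(\xi'))\ge\int f_r\,d\omega_\e^z\ge\big(c-C(\e/r)^\vartheta\big)\,\omega_0^z(\Delta_r(\xi')).
$$
This gives the lower bound when $r/\e$ is large.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main5}]
Let $\mathcal M_*$ and $\mathcal M_\sigma$ be the Hardy--Littlewood maximal operators over surface balls, taken with respect to $\omega_*$ and $\sigma$. We first show that
\begin{equation}\label{NM}
Nu_\e\le C\,\mathcal M_*f_\e^* .
\end{equation}
Let $\xi\in\partial\Omega$ and $z\in\Omega$ with $\|z-\xi\|\le a\,\delta(z)$. Put $\rho=8(\|z-\xi\|+\e)$ and
$$
\Sigma_0=\Delta_\rho(\xi),\qquad \Sigma_k=\Delta_{2^k\rho}(\xi)\setminus\Delta_{2^{k-1}\rho}(\xi),\qquad
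u_k(z')=\int_{\Sigma_k}|f|\,d\omega_\e^{z'} .
$$
Cover $\Sigma_k$ by surface balls $\Delta^i$ of radius $\e/2$, centered in $\Sigma_k$ and with bounded overlap. Then $\sup_{\Delta^i}|f|\le\inf_{\Delta^i}f^*_\e$.

Suppose that $\dist(z',\Sigma_k)\ge c2^k\rho$, or that $2^k\rho\le C\e$. Then \eqref{upe} and \eqref{dbl} give $\omega_\e^{z'}(\Delta^i)\le C\omega_*(\Delta^i)/\omega_*(\Delta_{2^k\rho}(\xi))$. Summing over $i$, we get
$$
u_k(z')\le C\,\mathcal M_*f_\e^*(\xi).
$$
For $k=0$ this applies to $z'=z$. For $k\ge1$ it applies to all $z'\in\Omega\cap\overline{\cB_{2^{k-3}\rho}(z)}$, and this ball does not meet $\Sigma_k$. Lemma \ref{thicklemma}(b) then yields $u_k(z)\le C2^{-k\beta}\mathcal M_*f_\e^*(\xi)$. Summing over $k$ proves \eqref{NM}.

By \eqref{dbl}--\eqref{lo}, the measures $\omega_0^{z_R(\xi)}$ and $\omega_*/\omega_*(\Delta_R(\xi))$ are comparable on $\Delta_R(\xi)$. Thus \eqref{RH} says that $d\omega_*/d\sigma$ satisfies a reverse H\"older inequality with exponent $q$. By Gehring's lemma it does so with a larger exponent. H\"older's inequality then gives
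$$
\mathcal M_*g\le C\big(\mathcal M_\sigma|g|^{p_0}\big)^{1/p_0}\qquad\text{for some }p_0<q/(q-1).
$$
The estimate \eqref{Lp} now follows from \eqref{NM} and the maximal theorem.
\end{proof}

\begin{remark}
Theorem \ref{main5} has a converse. For Lipschitz $f$ with compact support, $u_\e\to u_0$ by Lemma \ref{rate}, and $f_\e^*\to|f|$ in $L^p(\sigma)$. So if \eqref{Lp} holds uniformly in $\e$, Fatou's lemma gives $\|Nu_0\|_{L^p}\le C\|f\|_{L^p}$. In view of \cite{LM,BHMN}, the uniform estimate \eqref{Lp} holds for some $p<\infty$ exactly when the half-order time derivative of $\psi$ is in parabolic BMO. Replacing $f_\e^*$ by $f$ is a local question about the coefficients below the scale $\e$. It is impossible for general measurable $A$ \cite{CFK}, and we do not address it here.
\end{remark}

\end{document}
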